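\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Sig{\varSigma}

\title{A short proof of the tail inequality for quadratic forms\\
of subgaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hsu--Kakade--Zhang tail inequality for positive
semidefinite quadratic forms, with the same constants and an arbitrary mean.
The proof fits a Gaussian distribution to the tail event and then applies the
Jensen and Cauchy--Schwarz inequalities; it has no parameter to optimize.
\end{abstract}

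\section{Introduction}

Let $x$ be a random vector in $\R^n$, let $A \in \R^{m \times n}$ be a nonzero
matrix, and put $\Sig := A^\top A$.
We write $\|\cdot\|$ for the Euclidean norm on vectors and for the spectral
norm on matrices.
The subject of this note is the upper tail of $\|Ax\|^2 = x^\top \Sig x$.

The benchmark is the Gaussian case, where diagonalizing $\Sig$ turns Lemma~1
of \citet{LauMas00} into the following statement.

\begin{proposition}
\label{proposition:gaussian}
If $x$ is a standard Gaussian vector and $t > 0$, then
\[
\Pr\left[ \|Ax\|^2 > \tr(\Sig) + 2\sqrt{\tr(\Sig^2) t} + 2\|\Sig\| t \right]
\leq e^{-t} .
\]
\end{proposition}

\citet{HsuKakZha12} extended this bound to \emph{subgaussian} vectors, those
for which some $\mu \in \R^n$ and $\sigma \geq 0$ satisfy
\begin{equation} \label{eq:subgaussian}
\E\left[ \exp\left( \alpha^\top (x-\mu) \right) \right]
\leq \exp\left( \sigma^2 \|\alpha\|^2 / 2 \right)
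\quad \text{for every } \alpha \in \R^n .
\end{equation}
The coordinates of $x$ may be dependent, and $x$ need not have a density.

We give a simpler proof of their theorem.
The idea is that conditioning on an event of probability $e^{-t}$ can shift
the means and raise the variances of the coordinates only by a limited total
amount.
In an eigenbasis of $\Sig$, these means and variances determine the
conditional expectation of $\|Ax\|^2$, and that is all one needs to bound.
Proposition~\ref{proposition:gaussian} is not used; it comes out as a special
case.

\subsection*{Tail inequalities from moment generating functions}

The proof of \citet{HsuKakZha12} has four stages.
An auxiliary Gaussian vector linearizes $\|Ax\|^2$.
The moment generating function of the resulting non-central Gaussian quadratic
form is computed.
Its logarithm is estimated with a power series, which gives
\begin{equation} \label{eq:mgf}
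\log \E\left[ \exp\left( \eta \|Ax\|^2 \right) \right]
\leq \sigma^2 \tr(\Sig) \eta
+ \frac{\sigma^4 \tr(\Sig^2) \eta^2 + \|A\mu\|^2 \eta}
{1 - 2\sigma^2 \|\Sig\| \eta}
\end{equation}
when $\eta \geq 0$ and $2\sigma^2\|\Sig\|\eta < 1$.
Finally, $\eta$ is tuned in the Chernoff bound and the resulting rate function
is inverted.
The shortest account we know of, by \citet{MolSch23}, takes the same route for
$\mu = 0$ and quotes the last three stages from \citet{LauMas00} and
\citet{BouLugMas13}.

Other arguments give other statements.
For $\mu = 0$, the variational method of \citet{Zhi24} and, when $A = I$, the
spherical averaging of \citet{LiuPowChe25} show that
\[
\|Ax\|^2 \leq \sigma^2 \left( \tr(\Sig) + 2\sqrt{2 \|\Sig\| \tr(\Sig) t}
+ 2\|\Sig\| t \right)
\]
with probability at least $1 - e^{-t}$.
The middle term exceeds the one in Proposition~\ref{proposition:gaussian} by a
factor that is at least $\sqrt2$ and can be arbitrarily large.
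The elementary proof of the Hanson--Wright inequality by \citet{Zie25} assumes
independent coordinates.

Our argument combines two known devices.
The first is to average~\eqref{eq:subgaussian} over a Gaussian $\alpha$.
This is the method of mixtures \citep{Rob70,PenKlaLai04}, and the
linearization of \citet{HsuKakZha12} is an instance of it.
The second is to condition on an event $F$ at an entropy cost of
$\log(1/\Pr[F])$, as in \citet{Mar96} and in the proof of Chang's inequality by
\citet{ImpMooRus14}; related bounds on second moments in Gaussian space appear
in \citet[Section~3]{Eld19}.
Our contribution is to let the \emph{event} choose the mixture, rather than the
matrix $A$ and a parameter $\eta$.
This removes the estimate~\eqref{eq:mgf}, the Chernoff optimization, and the
inversion of the rate function.
Besides the formula for the Gaussian density, we use one fact about Gaussian
vectors: the sum of two independent ones is Gaussian.

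\section{Positive semidefinite quadratic forms}

Here is the theorem at full strength.

\begin{theorem}[\citealp{HsuKakZha12}]
\label{theorem:main}
Let $A \in \R^{m \times n}$ be nonzero, let $\Sig := A^\top A$, and let $x$
satisfy~\eqref{eq:subgaussian}.
Then, for every $t > 0$,
\[
\Pr\left[ \|Ax\|^2 >
\sigma^2 \Bigl( \tr(\Sig) + 2\sqrt{\tr(\Sig^2) t} + 2\|\Sig\| t \Bigr)
+ \|A\mu\|^2 \biggl( 1 + 2\sqrt{\frac{\|\Sig\|^2 t}{\tr(\Sig^2)}} \biggr)
\right] \leq e^{-t} .
\]
\end{theorem}

\begin{remark}
With $s := \sqrt{\|\Sig\|^2 t / \tr(\Sig^2)}$, the arXiv version of the theorem
writes the coefficient of $\|A\mu\|^2$ as $(1 + 4s + 4s^2)^{1/2}$.
This equals the $1 + 2s$ above.
\end{remark}

\begin{remark}
\label{remark:conditional}
The proof shows that every event $F$ with $\Pr[F] \geq e^{-t}$ satisfies
\begin{equation} \label{eq:conditional}
\E\left[ \|Ax\|^2 \mid F \right]
\leq \sigma^2 \tr(\Sig) + \|A\mu\|^2
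+ 2\sqrt{\bigl( \sigma^4 \tr(\Sig^2) + 2\sigma^2 \|\Sig\mu\|^2 \bigr) t}
+ 2\sigma^2 \|\Sig\| t .
\end{equation}
So the threshold in Theorem~\ref{theorem:main} may be lowered to the right-hand
side of~\eqref{eq:conditional}.
For Gaussian $x$, this lower threshold is that of \citet{Bir01} and
\citet{Bec09}.
It can also be reached by the earlier method, and we claim only the proof as
new.
Appendix~\ref{appendix:mgf} shows that the same proof recovers~\eqref{eq:mgf}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\sigma = 0$, then $x = \mu$ almost surely and the claim is trivial.
Otherwise, rescale and rotate $x$ so that $\sigma = 1$ and
$\Sig = \diag(\rho_1,\dotsc,\rho_n)$, with all $\rho_i \geq 0$.

Let $F$ be any event with $\Pr[F] \geq e^{-t}$, and write $\E_F$ for
expectation conditional on $F$.
Given $F$, let $a_i$ and $v_i$ be the mean and variance of $x_i - \mu_i$, and
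define $b_i \geq 0$ by $e^{b_i} = \max\{v_i, 1\}$.
By the inequality $b_i^2/2 \leq e^{b_i} - 1 - b_i$ and
Lemma~\ref{lemma:moments} below, applied to $y := x - \mu$,
\begin{equation} \label{eq:budget}
\sum_i \bigl( a_i^2 + b_i^2/2 \bigr)
\leq \sum_i \bigl( a_i^2 + e^{b_i} - 1 - b_i \bigr)
\leq 2t .
\end{equation}
Therefore
\begin{align*}
\E_F\left[ \|Ax\|^2 \right]
& \leq \sum_i \rho_i \bigl( (\mu_i + a_i)^2 + e^{b_i} \bigr) \\
& = \tr(\Sig) + \|A\mu\|^2 + \sum_i \rho_i \bigl( 2\mu_i a_i + b_i \bigr)
+ \sum_i \rho_i \bigl( a_i^2 + e^{b_i} - 1 - b_i \bigr) \\
& \leq \tr(\Sig) + \|A\mu\|^2
+ \sqrt{4\|\Sig\mu\|^2 + 2\tr(\Sig^2)} \cdot \sqrt{2t} + \|\Sig\| \cdot 2t .
\end{align*}
The last step uses~\eqref{eq:budget} twice: after Cauchy--Schwarz in the first
sum, and after $\rho_i \leq \|\Sig\|$ in the second.
This is~\eqref{eq:conditional}.
Since $\|\Sig\mu\|^2 \leq \|\Sig\| \|A\mu\|^2$, we have
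\[
\sqrt{\tr(\Sig^2) + 2\|\Sig\mu\|^2}
\leq \sqrt{\tr(\Sig^2)} + \frac{\|\Sig\| \|A\mu\|^2}{\sqrt{\tr(\Sig^2)}} ,
\]
so $\E_F[\|Ax\|^2]$ is at most the threshold in the theorem.
Hence $F$ cannot be the event that $\|Ax\|^2$ exceeds this threshold, and that
event has probability less than $e^{-t}$.
\end{proof}

It remains to prove the lemma.
When $y$ is standard Gaussian, it follows from the fact that Gaussians maximize
entropy for a given variance.
In general $y$ has no density, and a mixture takes the place of that fact.

\begin{lemma} \label{lemma:moments}
Let $y$ be a random vector in $\R^n$ with
$\E[\exp(\alpha^\top y)] \leq \exp(\|\alpha\|^2/2)$ for every
$\alpha \in \R^n$, and let $F$ be an event of positive probability.
Let $a_i$ and $v_i$ be the mean and variance of $y_i$ given $F$, and put
$b_i := \log \max\{v_i, 1\}$.
Then
\[
\sum_i \bigl( a_i^2 + e^{b_i} - 1 - b_i \bigr) \leq 2\log\frac{1}{\Pr[F]} .
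\]
\end{lemma}

\begin{proof}
The hypothesis makes all moments of $y$ finite.
In terms of the standard Gaussian density $\varphi$ on $\R^n$, it reads
\[
\E\left[ \varphi(y - \alpha) / \varphi(y) \right] \leq 1
\quad \text{for every } \alpha \in \R^n .
\]
Average this over $\alpha \sim \mathcal{N}(a, \diag(e^{b_i} - 1))$, where zero
variances are allowed.
Means and variances of independent Gaussians add, so the average of
$\varphi(\cdot - \alpha)$ is the continuous density $q$ of
$\mathcal{N}(a, \diag(e^{b_i}))$.
Thus $\E[q(y)/\varphi(y)] \leq 1$, and so
$\E_F[q(y)/\varphi(y)] \leq 1/\Pr[F]$.
By Jensen's inequality,
\begin{align*}
2\log\frac{1}{\Pr[F]}
\geq \E_F\left[ 2\log\frac{q(y)}{\varphi(y)} \right]
& = \sum_i \E_F\left[ y_i^2 - e^{-b_i} (y_i - a_i)^2 - b_i \right] \\
& = \sum_i \bigl( a_i^2 + (1 - e^{-b_i}) v_i - b_i \bigr) .
\end{align*}
Finally, $(1 - e^{-b_i}) v_i = e^{b_i} - 1$, because either $b_i = 0$ or
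$v_i = e^{b_i}$.
\end{proof}

\subsubsection*{Example: least squares after selection}

The conditional bound~\eqref{eq:conditional} can be applied directly to the
regression problem considered by \citet{HsuKakZha12}.
Take a fixed design matrix with $n$ rows and rank $d$, and let $P$ be the
orthogonal projection onto its column space.
Assume that the vector $\xi$ of centered responses
satisfies~\eqref{eq:subgaussian} with $\mu = 0$.
The excess loss of ordinary least squares is $R = \|P\xi\|^2/n$.

Suppose the fit is reported only on an event $F$, such as the passing of a
significance test on the same data.
With $A = P/\sqrt{n}$ we have $\tr(\Sig) = d/n$, $\tr(\Sig^2) = d/n^2$, and
$\|\Sig\| = 1/n$.
So, whatever the selection rule,
\[
\E[R \mid F] \leq \frac{\sigma^2 \bigl( d + 2\sqrt{dt} + 2t \bigr)}{n}
\quad \text{whenever } \Pr[F] \geq e^{-t} .
\]
Taking $F$ to be the event that $R$ exceeds the right-hand side gives back
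their tail bound for $R$.

\appendix

\section{The moment generating function}
\label{appendix:mgf}

This appendix is not needed for Theorem~\ref{theorem:main}.
It derives~\eqref{eq:mgf} by the standard passage from entropy bounds to moment
generating functions \citep[see][Chapter~4]{BouLugMas13}.
As before, we may take $\sigma = 1$.

Let $w > 0$ be a bounded random variable with $\E[w] = 1$.
Put $\E_w[\,\cdot\,] := \E[w \,\cdot\,]$ and $t := \E_w[\log w] \geq 0$.
In Lemma~\ref{lemma:moments}, define $a_i$, $v_i$, $b_i$, and $q$ using $\E_w$
in place of $\E_F$.
Jensen's inequality gives
\[
\E_w\left[ \log\frac{q(y)}{\varphi(y)} \right] - t
= \E_w\left[ \log\frac{q(y)}{w\,\varphi(y)} \right]
\leq \log \E\left[ \frac{q(y)}{\varphi(y)} \right] \leq 0 ,
\]
so~\eqref{eq:budget}, and with it~\eqref{eq:conditional}, holds for $\E_w$.

Fix $0 \leq \eta < 1/(2\|\Sig\|)$ and $k > 0$.
Let $f := \min\{\|Ax\|^2, k\}$ and $w := e^{\eta f}/\E[e^{\eta f}]$.
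Writing $M := \tr(\Sig) + \|A\mu\|^2$ and
$V := \tr(\Sig^2) + 2\|\Sig\mu\|^2$, we obtain
\[
\log \E[e^{\eta f}]
= \eta \E_w[f] - t
\leq M\eta + 2\eta\sqrt{Vt} - (1 - 2\|\Sig\|\eta) t
\leq M\eta + \frac{V\eta^2}{1 - 2\|\Sig\|\eta} .
\]
Letting $k \to \infty$ and using $\|\Sig\mu\|^2 \leq \|\Sig\| \|A\mu\|^2$
gives~\eqref{eq:mgf}.

\end{document}
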